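\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for hypercube statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(d,s)$ be the limit, as $n$ grows, of the largest fraction of $d$-dimensional subcubes of $Q_n$ that can meet a set of vertices in exactly $s$ points. Alon, Axenovich and Goldwasser proved that $\lambda(d,s)\le 1-\Omega(1/s)$ for $0<s<d/8$. We give an upper bound for all $0<s<2^{d-1}$. It extends theirs to $s\le 2^d/d$, and it determines $1-\lambda(d,s)$ up to an absolute constant factor whenever $s$ is a power of $2$. For large powers of $2$ that are polynomial in $d$ or proportional to $2^d$ we find $1-\lambda(d,s)$ asymptotically. We also show that $\lambda(d,s)>0.324$ always, which rules out a value suggested by these authors for the infimum. Their conjecture that $\lambda(d,1)$ tends to $1/e$ is not settled here.
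\end{abstract}

\section{Introduction}

Identify the vertices of the hypercube $Q_n$ with $\F_2^n$. For $A\subseteq\F_2^n$, write $\lambda(n,d,s,A)$ for the probability that a uniformly random $d$-dimensional subcube meets $A$ in exactly $s$ vertices. Its maximum over $A$, denoted $\lambda(n,d,s)$, does not increase with $n$, and $\lambda(d,s)$ is the limit. Complementation exchanges $s$ and $2^d-s$, and $\lambda(d,0)=\lambda(d,2^{d-1})=1$, so the interesting range is $0<s<2^{d-1}$.

These numbers were introduced by Alon, Axenovich and Goldwasser \cite{AAG}. They showed by a Ramsey argument that $\lambda(d,s)<1$ throughout this range, and by studying $Q_{d+2}$ that for $s>1$
\begin{equation}\label{old}
\lambda(d,s)\le\Big(1-\frac1{4s-1}\Big)\Big(1+\frac1{d+1}\Big).
\end{equation}
The right side is below $1$ only if $4s\le d+2$. Bodn\'ar and Pikhurko \cite{BP} later found $\lambda(3,2)$, $\lambda(4,2)$ and $\lambda(4,4)$ using flag algebras. Xu \cite{X} and Chao, Xu and Zakharov \cite{CXZ} obtained sharp results for the variant in which all affine $d$-flats are counted. The value for flats is at most $\lambda(d,s)$, so their upper bounds do not apply to subcubes.

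We begin with the upper bounds. For $0<s<2^{d-1}$ put $\alpha=s/2^d$ and
$$
\delta(d,s)=\frac{1-\alpha}{\alpha}\Big(\frac{1-2\alpha}{2-2\alpha}\Big)^d
=\frac{1-\alpha}{s}\Big(1-\frac{\alpha}{1-\alpha}\Big)^d .
$$
Thus $\delta(d,s)\le1/s$ always, and $\delta(d,s)=\Theta(1/s)$ when $s\le 2^d/d$.

\begin{theorem}\label{ub}
There is an absolute constant $c>0$ such that for all integers $d$ and $s$ with $0<s<2^{d-1}$,
$$\lambda(d,s)\le 1-c\,\delta(d,s).$$
In particular, $\lambda(d,s)\le1-\Omega(1/s)$ if in addition $s\le 2^d/d$.
\end{theorem}

Our value of $c$ is small, but at both ends of the range $s\le2^{d-2}$ it can be replaced by $1-o(1)$.

\begin{theorem}\label{sharp}
Fix $C\ge4$. Suppose that $s\to\infty$, that $s\le2^{d-2}$, and that either $s\le d^C$ or $s\ge 2^d/C$. Then
$$\lambda(d,s)\le 1-(1-o(1))\,\delta(d,s).$$
\end{theorem}

For large $s\le d^C$ this reads $1-\lambda(d,s)\ge(1-o(1))/s$, whereas (\ref{old}) never gives more than $1/(4s-1)$.

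We turn to lower bounds. The first one below is an estimate for a construction from \cite{AAG}. It shows that the two theorems are tight at powers of $2$.

\begin{theorem}\label{lb}
If $s<2^{d-1}$ is a power of $2$, then $\lambda(d,s)\ge1-\delta(d,s)$. For all $d\ge1$ and $0\le s\le2^d$,
$$\lambda(d,s)\ge\frac{27}{64}\prod_{i\ge3}(1-2^{-i})>0.324 .$$
\end{theorem}

The general lower bound in \cite{AAG} tends to $\prod_{i\ge1}(1-2^{-i})\approx0.289$, and it is asked there whether this is the infimum of $\lambda(d,s)$. Theorem \ref{lb} shows that it is not.

\medskip\noindent
{\bf Remark.} Together the theorems give
$$1-\lambda(d,2^k)=\Theta\big(\delta(d,2^k)\big)\qquad\text{for all }0\le k\le d-2,$$
with absolute implied constants. They also give $1-\lambda(d,2^k)\sim2^{-k}$ when $k\to\infty$ and $k=O(\log d)$, and for every fixed $m\ge2$, as $d\to\infty$,
$$1-\lambda(d,2^{d-m})\sim(2^m-1)\Big(\frac{2^{m-1}-1}{2^m-1}\Big)^d .$$
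For $m=2$ the right side is $3^{1-d}$, which by \cite{BP} is the exact value for $d=3,4$.

\medskip
Theorems \ref{ub} and \ref{lb} are proved in Section \ref{main}, and Theorem \ref{sharp} in Section \ref{asym}. Section \ref{conc} discusses what remains open. We call a $d$-dimensional subcube a \emph{$d$-cube}, and say it is \emph{bad} if it does not contain exactly $s$ vertices of $A$.

\section{Proofs of the main results}\label{main}

The eigenvalue argument behind the Bierbrauer--Friedman bound for orthogonal arrays \cite{Bi,Fr} gives a lower bound on the second moment of $|A\cap Q|-s$ for a random $d$-cube $Q$. A second moment is also used in \cite{X} for flats with $s=2^{d-1}$. When $s$ is much smaller than $2^d$ this says little about the number of bad cubes, since a few very full cubes may account for the entire moment. We therefore build $Q$ one direction at a time and truncate the count at every step, at a threshold that decreases slowly. The main point is to find a quadratic form that loses almost nothing under these truncations.

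Fix $n$ and $A\subseteq\F_2^n$. Let $x\in\F_2^n$ be uniform, and let $u_1,u_2,\dots$ be uniform among the $n$ standard basis vectors, all independent. Define
$$
Z_i=\frac1{\alpha2^i}\sum_{I\subseteq[i]}1_A\Big(x+\sum_{\ell\in I}u_\ell\Big)-1,
\qquad \eps=\Pr(Z_d\ne0).
$$
Then $-1\le Z_i\le1/\alpha-1$. Conditioned on $u_1,\dots,u_d$ being distinct, $Z_d=|A\cap Q|/s-1$ for a uniformly random $d$-cube $Q$. So $\eps$ is within $d^2/n$ of $1-\lambda(n,d,s,A)$, and for Theorem \ref{ub} it suffices to prove $\eps\ge c\,\delta(d,s)$ for all $n$ and $A$.

For functions of $x,u_1,\dots,u_i$ we use the inner product $\langle F,G\rangle=\E FG$, and we display only the argument $x$. Let $TF(x)$ be the average of $F$ over the $n$ neighbours of $x$, with the directions held fixed. The operator $T$ is self-adjoint, and $P=(1+T)/2$ has its eigenvalues in $[0,1]$. Put
$$\overline F(x)=\tfrac12\big(F(x)+F(x+u_{i+1})\big),$$
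a function of $x,u_1,\dots,u_{i+1}$. Then
\begin{equation}\label{bar}
Z_{i+1}=\overline{Z_i},\qquad T\overline F=\overline{TF},\qquad
\langle\overline F,\overline G\rangle=\langle F,PG\rangle .
\end{equation}
For a parameter $0\le\theta<1/2$, to be chosen as $0$ or $\alpha$, define
$$
\rho=\frac{1-2\theta}{2-2\theta},\qquad
R=\frac P\rho-1=\frac{(1-\theta)T+\theta}{1-2\theta},\qquad
M_j(F)=\|F\|^2+j\langle F,RF\rangle .
$$
Here $j$ counts the directions that remain to be added. By (\ref{bar}), for $j\ge1$,
\begin{equation}\label{step}
M_{j-1}(\overline F)=\rho\,\big\langle F,(1+R)(1+(j-1)R)F\big\rangle
=\rho M_j(F)+\rho(j-1)\|RF\|^2 .
\end{equation}
The next lemma is a truncated form of this identity. Set $K_j=4\max(j,200)$.

\begin{lemma}\label{trunc}
Let $\theta\le1/4$ and $j\ge1$, and let $Z\ge-1$ be a function of $x,u_1,\dots,u_i$. Put $U=\min(Z,K_j)$ and $U'=\min(\overline Z,K_{j-1})$. Then
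$$
M_{j-1}(U')\ge
\begin{cases}
\rho\,M_j(U)&\text{if }j\le200,\\
(\rho-34/j^2)\,M_j(U)&\text{if }j>200.
\end{cases}
$$
\end{lemma}

\begin{proof}
As $\theta\le1/4$, we have $\rho\ge1/3$ and $R1\le2$. If $F\ge0$, then $RF\ge TF\ge0$, and so $M_{j-1}(F)\ge0$. If $F\ge-1$, then $RF\ge-2$. Write $u=u_{i+1}$. We pass from $\overline U$ to $U'$ through the function $V=\min(\overline U,K_{j-1})$.

Let $h=U'-V$, which is nonnegative. Wherever $h>0$ we have $V=\overline U<\overline Z$. Hence one of $U(x),U(x+u)$ equals $K_j$, and $V\ge(K_j-1)/2\ge2(j-1)$ at that point. Since $RV\ge-2$ everywhere,
\begin{equation}\label{raise}
M_{j-1}(U')-M_{j-1}(V)=2\langle h,V+(j-1)RV\rangle+M_{j-1}(h)\ge0 .
\end{equation}
If $j\le200$, then $V=\overline U$, and the claim follows from (\ref{step}) and (\ref{raise}).

Now let $j>200$, so that $K_j=4j$ and $K_{j-1}=4j-4$. Put $g=\overline U-V$, so $0\le g\le4$. Let $w=|RU|$, and let $H$ be the indicator function of $\{U\ge2j\}$. Wherever $g>0$, both $U(x)$ and $U(x+u)$ exceed $4j-8\ge2j$. Thus $g(x)\le4H(x)H(x+u)$. Using $M_{j-1}(g)\ge0$ and then the symmetry between $x$ and $x+u$, we get
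\begin{align*}
M_{j-1}(\overline U)-M_{j-1}(V)
&\le2\big\langle g,\overline U+(j-1)R\overline U\big\rangle\\
&\le8j\,\E\big[H(x)H(x+u)(4+\overline w)\big]
=8j\,\langle H\cdot TH,\,4+w\rangle .
\end{align*}
From $2jH\le U+1$ it follows that $2j\,TH\le R(U+1)\le w+2$. Also $\E H\le\|U\|^2/(4j^2)$. Hence the last expression is at most
$$
4\langle H,(w+2)(w+4)\rangle\le\langle H,8w^2+68\rangle\le8\|RU\|^2+\frac{17}{j^2}\|U\|^2 .
$$
Next,
$$\|U\|^2=M_j(U)-j\langle U,RU\rangle\le M_j(U)+\tfrac12\|U\|^2+\tfrac12j^2\|RU\|^2,$$
so $\|U\|^2\le2M_j(U)+j^2\|RU\|^2$. Therefore
$$M_{j-1}(\overline U)-M_{j-1}(V)\le25\|RU\|^2+\frac{34}{j^2}M_j(U).$$
Since $\rho(j-1)>25$, the last term of (\ref{step}) absorbs $25\|RU\|^2$. Together with (\ref{raise}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ub}]
Put $U_j=\min(Z_{d-j},K_j)$ for $0\le j\le d$. We claim that if $\theta\le1/4$, then
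\begin{equation}\label{iter}
3\cdot800^2\,\eps\ge\rho^jM_j(U_j)\qquad\text{for }0\le j\le d .
\end{equation}
This is clear if $M_j(U_j)<0$. Otherwise apply Lemma \ref{trunc} $j$ times. We have $\rho-34/i^2\ge\rho(1-102/i^2)$ and $\prod_{i>200}(1-102/i^2)\ge1-102/200>1/3$, so $M_0(U_0)\ge\rho^jM_j(U_j)/3$. On the other hand $|U_0|\le800$, and $U_0$ vanishes with $Z_d$, so $M_0(U_0)=\|U_0\|^2\le800^2\eps$. This proves (\ref{iter}).

\medskip\noindent
Case 1. $1/\alpha>K_d+1$.

Take $\theta=0$, so that $\rho=1/2$ and $R=T$. Let $j$ be the least nonnegative integer with $2^j/s\ge K_j+1$. Then $1\le j\le d$. Since $Z_{d-j}+1$ is a nonnegative integer multiple of $2^j/s$, the function $U_j$ takes only the values $-1$ and $K_j$. Let $a$ and $b$ be its values at $x$ and at a random neighbour of $x$. Then
$$M_j(U_j)=\E\Big[\frac{a^2+b^2}2+jab\Big].$$
The expression in brackets is at least $j+1$ if $a=b$. If $a\ne b$ it is at least $K_j^2/2-jK_j\ge K_j^2/4\ge j+1$. The minimality of $j$ gives $2^{j-1}/s<K_{j-1}+1\le800(j+1)$. By (\ref{iter}),
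$$3\cdot800^2\,\eps\ge\frac{j+1}{2^j}\ge\frac1{1600s}\ge\frac{\delta(d,s)}{1600}.$$

\medskip\noindent
Case 2. $1/\alpha\le K_d+1$.

Take $\theta=\alpha$, so that $\delta(d,s)=\rho^d(1-\alpha)/\alpha$. Let $\eta=\E Z_0=\E Z_d$, and note that $|\eta|\le\eps/\alpha$. As $Z_0$ takes only the values $-1$ and $1/\alpha-1$,
$$\|Z_0\|^2=\frac{1-\alpha}\alpha+\frac{1-2\alpha}\alpha\,\eta .$$
As $Z_0+1\ge0$, we have $\langle Z_0+1,T(Z_0+1)\rangle\ge0$, that is, $\langle Z_0,TZ_0\rangle\ge-1-2\eta$. These two facts give $(1-2\alpha)\langle Z_0,RZ_0\rangle\ge-\eta$. Consequently
\begin{equation}\label{start}
M_d(Z_0)\ge\frac{1-\alpha}\alpha-\frac\eps\alpha\Big(\frac1\alpha+\frac d{1-2\alpha}\Big).
\end{equation}
If $\alpha\le1/4$, we use (\ref{iter}) with $j=d$, where $U_d=Z_0$ by the assumption of this case. If $\alpha>1/4$, then $|Z_d|\le3$, and $d$ applications of (\ref{step}) give $9\eps\ge\|Z_d\|^2\ge\rho^dM_d(Z_0)$. Either way,
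$$
3\cdot800^2\,\eps\ge\rho^dM_d(Z_0)\ge\delta(d,s)-\eps\cdot\frac{\rho^d}\alpha\Big(\frac1\alpha+\frac d{1-2\alpha}\Big).
$$
Here $1/\alpha=O(d)$ and $\rho\le\min(1/2,1-2\alpha)$. The coefficient of $\eps$ on the right is therefore $O(d^22^{-d})=O(1)$, and $\eps=\Omega(\delta(d,s))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lb}]
Following \cite{AAG}, take an $m\times n$ matrix $B$ over $\F_2$ and give the vertex $x$ the colour $Bx$. If the columns indexed by the free coordinates of a $d$-cube span $\F_2^m$, then this cube has exactly $2^{d-m}$ vertices of each colour.

For $s=2^{d-m}$, choose the columns independently and uniformly among the nonzero vectors, and let $A$ be one colour class. If $d$ columns do not span, they all lie in one of the $2^m-1$ hyperplanes through the origin. So the expected fraction of bad cubes is at most
$$(2^m-1)\Big(\frac{2^{m-1}-1}{2^m-1}\Big)^d=\delta(d,s).$$

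For the second assertion we may assume $d\ge2$. Let $B$ be uniformly random, so that $d$ given columns span with probability $\prod_{i=d-m+1}^d(1-2^{-i})$. If $s$ is even, take $m=d-1$ and let $A$ consist of $s/2$ colour classes. This gives $\lambda(d,s)\ge\prod_{i\ge2}(1-2^{-i})>1/2$.

For odd $s$ we adapt an idea of Xu \cite{X}, who changes $s$ by one using a random perturbation. We confine the perturbation to a single colour. Write $s=4t+q$ with $q\in\{1,3\}$, and take $m=d-2$, so that $t<2^m$. Let $A$ contain $t$ full colour classes, together with each vertex of one further class independently with probability $q/4$. A cube whose columns span has four vertices of that class, and exactly $q$ of them are chosen with probability $27/64$. Taking expectations proves the bound.
\end{proof}

\section{Asymptotically tight bounds}\label{asym}

To prove Theorem \ref{sharp} we look inside cubes of dimension $d+r$, where $r$ is a large constant. The proof of (\ref{old}) uses $r=2$. We show that a bad cube is usually caused by a single nonzero Fourier coefficient. Configurations with a single such coefficient also give the sharp constant for flats in \cite{CXZ}.

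Let $n=d+r$ and $A\subseteq\F_2^n$, and write $\eps_A=1-\lambda(n,d,s,A)$. For $\xi\subseteq[n]$ put $\chi_\xi(x)=(-1)^{\sum_{i\in\xi}x_i}$, and define
$$
b_\emptyset=\frac{|A|}{2^rs}-1,\qquad
b_\xi=\frac1{2^rs}\sum_{a\in A}\chi_\xi(a)\quad(\xi\ne\emptyset).
$$
Let $\beta_\ell$ be the average of $b_\xi^2$ over the sets $\xi$ of size $\ell$.

\begin{lemma}\label{local}
Suppose that $|A|\le\Delta2^rs$, where $\Delta\ge1$, and that $\sum_{i\notin\zeta}b_{\zeta\cup\{i\}}^2\le\Lambda d$ for every $\zeta\subseteq[n]$. Then
$$\sum_{\ell=1}^r\binom r\ell\beta_\ell\le\big(1+O_{r,\Delta}(\sqrt\Lambda)\big)\,\eps_A .$$
\end{lemma}

\begin{proof}
Generate a random $d$-cube $Q$ by choosing distinct fixed coordinates $i_1,\dots,i_r$ and their values $y\in\F_2^r$ uniformly at random. For $I\subseteq[r]$, let $c_I=b_{\{i_\ell:\ell\in I\}}$. Then $|c_I|\le\Delta$, and
\begin{equation}\label{four}
Z:=\frac{|A\cap Q|}s-1=\sum_{I\subseteq[r]}c_I\chi_I(y).
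\end{equation}
If some $c_I$ is nonzero, then at least one of the $2^r$ choices of $y$ gives a bad cube. Hence
\begin{equation}\label{rare}
\Pr(c_I\ne0)\le2^r\eps_A .
\end{equation}
Let $I\ne I'$, say with $\ell\in I\setminus I'$, and condition on all the fixed coordinates except $i_\ell$. This determines $c_{I'}$, and $i_\ell$ is uniform among $d+1$ coordinates. So the conditional mean of $|c_I|$ is at most $\sqrt\Lambda$, and by (\ref{rare})
\begin{equation}\label{cross}
\E|c_Ic_{I'}|\le\Delta2^r\sqrt\Lambda\,\eps_A .
\end{equation}

Put $W=Z-c_\emptyset$ and $S=\sum_{\ell=1}^r\binom r\ell\beta_\ell$, so that $\E ZW=S$. Expand $Z^2W^2$ using (\ref{four}). Each term other than the terms $c_I^4$ with $I\ne\emptyset$ contains coefficients with two different indices, so its expectation is $O_{r,\Delta}(\sqrt\Lambda\,\eps_A)$ by (\ref{cross}). For $I\ne\emptyset$ we have $|c_I|\le1+c_\emptyset$, which gives $c_I^4\le c_I^2+O_\Delta(|c_Ic_\emptyset|)$. Thus $\E Z^2W^2\le S+O_{r,\Delta}(\sqrt\Lambda\,\eps_A)$. Finally, $2ZW-Z^2W^2$ is at most $1$ and vanishes when $Z=0$. Hence
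$$\eps_A\ge2\,\E ZW-\E Z^2W^2\ge S-O_{r,\Delta}(\sqrt\Lambda\,\eps_A).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypotheses force $d\to\infty$. We fix a large $r$, and let $r\to\infty$ at the end.

\medskip\noindent
Case 1. $s\le d^C$.

Put $n=d+r$. Since $\lambda(d,s)\le\lambda(n,d,s)$ and $\delta(d,s)\le1/s$, it is enough to show that every $A\subseteq\F_2^n$ has $\eps_A\ge(1-O_C(r^{-1/2})-o(1))/s$. We may assume $\eps_A\le1/s<2^{-r}$. By (\ref{rare}) this forces $b_\emptyset=0$, so $A$ has exactly $N=2^rs$ elements.

Consider $\chi_{\{1\}},\dots,\chi_{\{n\}}$ as unit vectors in $L^2(A)$, with the uniform probability measure on $A$. Their Gram matrix has off-diagonal entries $b_{\{i,j\}}$, and by (\ref{rare}) the fraction of these that are nonzero is at most $2^r/s$. Its largest eigenvalue is at most its Frobenius norm, which is at most $(n+2^rn^2/s)^{1/2}=o(d)$. For $i\notin\zeta$, the number $b_{\zeta\cup\{i\}}$ is the inner product of $\chi_{\{i\}}$ with the unit vector $\chi_\zeta$. So Lemma \ref{local} applies with $\Delta=1$ and $\Lambda=o(1)$.

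It remains to estimate the $\beta_\ell$. Let $\kappa_\ell(z)$ be the average of $\chi_\xi(z)$ over the $\ell$-sets $\xi$. For $\ell\ge1$ we then have $\beta_\ell=N^{-2}\sum_{a,a'\in A}\kappa_\ell(a+a')$. We claim that for fixed even $\ell$ and all $z$,
\begin{equation}\label{kraw}
\kappa_\ell(z)+\kappa_{\ell+1}(z)\ge-O(n^{-\ell/2}).
\end{equation}
Write $\sum_i(-1)^{z_i}=t\sqrt n$. The odd power sums of the numbers $(-1)^{z_i}$ equal $t\sqrt n$ and the even ones equal $n$. By Newton's identities,
$$\ell!\binom n\ell\kappa_\ell(z)\ge n^{\ell/2}\Big(t^\ell-O_\ell(1)\sum_{p<\ell}|t|^p\Big)\ge-O_\ell(n^{\ell/2}),$$
and so $\kappa_\ell(z)\ge-O(n^{-\ell/2})$. The left side of (\ref{kraw}) is the average over $i$ of $1+(-1)^{z_i}$ times the analogue of $\kappa_\ell(z)$ with coordinate $i$ deleted. This proves the claim.

Apply (\ref{kraw}) to the pairs $a\ne a'$, and use $\kappa_\ell(0)=1$ for the pairs $a=a'$. As $N=O(n^C)$, we get $\beta_\ell+\beta_{\ell+1}\ge(2-o(1))/N$ for every even $\ell$ with $2C<\ell<r$. Summed over these $\ell$, the numbers $\min\{\binom r\ell,\binom r{\ell+1}\}$ total $(1-O_C(r^{-1/2}))2^{r-1}$. Lemma \ref{local} now gives
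$$(1+o(1))\,\eps_A\ge\big(1-O_C(r^{-1/2})\big)2^{r-1}\cdot\frac{2-o(1)}{2^rs},$$
as required.

\medskip\noindent
Case 2. $1/C\le\alpha\le1/4$.

Write $\delta=\delta(d,s)$, so that $\delta=O(2^{-d})$. Take $n$ so large that $(d+r)^2/n=o(\delta)$, and let $A\subseteq\F_2^n$. We use the notation of Section \ref{main} with $\theta=\alpha$, and we may assume $\eps\le\delta$.

Within any $(d+r)$-cube, Parseval's identity gives $\sum_{\xi\ne\emptyset}b_\xi^2\le\alpha^{-2}$. So Lemma \ref{local} applies there with $\Delta=C$ and $\Lambda=C^2/d$. By (\ref{four}), the sum in that lemma is $\E Z^2-b_\emptyset^2$. Averaging over all $(d+r)$-cubes gives
$$(1+o(1))\,\eps\ge\|Z_d\|^2-\|Z_{d+r}\|^2-o(\delta).$$

Let $\sigma$ be the spectral measure of $Z_0$ with respect to $P$. By (\ref{bar}),
$$\|Z_i\|^2=\langle Z_0,P^iZ_0\rangle=\int_0^1z^i\,d\sigma(z).$$
Since $\|Z_d\|^2\le C^2\eps=O(2^{-d})$, the interval $(2/3,1]$ has $\sigma$-measure $O((3/4)^d)$. On $[0,1]$ the function $z^d$ lies above its tangent $\rho^d(1+d(z/\rho-1))$. This tangent is at most $3d\rho^d$ there, and its integral against $\sigma$ is $\rho^dM_d(Z_0)$. Hence, by (\ref{start}),
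$$\int_{[0,2/3]}z^d\,d\sigma\ge\rho^d\big(M_d(Z_0)-o(1)\big)\ge(1-o(1))\,\delta .$$
It follows that
$$\|Z_d\|^2-\|Z_{d+r}\|^2=\int_0^1z^d(1-z^r)\,d\sigma\ge\big(1-(2/3)^r-o(1)\big)\,\delta,$$
which completes the proof.
\end{proof}

\section{Concluding remarks}\label{conc}

We have determined the order of $1-\lambda(d,s)$ at every power of $2$, but its asymptotic value only at the two ends of the range. In between, our argument loses a constant factor in the truncation.

\medskip\noindent
{\bf Question.} Is $1-\lambda(d,2^k)=(1+o(1))\,\delta(d,2^k)$ as $k\to\infty$, uniformly in $d\ge k+2$?

\medskip
Let $s=2^kj$ with $j$ odd. The lower bound $\lambda(d,s)\ge1-2^{-k}$ of \cite{AAG} shows that Theorem \ref{ub} is tight up to a factor $O(j)$ when $s\le2^d/d$. For flats, the analogue of $1-\lambda(d,s)$ has order $2^{-k}$ whatever the value of $j$ \cite{X,CXZ}. Our upper bounds use only the size of $s$. We do not know whether $\lambda(d,s)$ is bounded away from $1$ for all odd $s$ with $0<s<2^{d-1}$.

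When $\alpha$ is close to $1/2$, a better bound than Theorem \ref{ub} follows from a theorem of Fon-Der-Flaass \cite{FDF}. It states that if all subcubes of codimension $t$ in $Q_n$ meet $A$ in the same number of vertices, and $|A|\notin\{0,2^{n-1},2^n\}$, then $t\le2n/3-1$. So for $0<s<2^{d-1}$, at least one of the $\binom{3d}d4^d\le27^d$ $d$-cubes of $Q_{3d}$ is bad, and $\lambda(d,s)\le1-27^{-d}$.

Finally, our upper bounds are weaker than those of \cite{AAG} when $s$ is a small constant. In particular, they do not bear on the conjecture that $\lambda(d,1)\to1/e$, whose analogue for flats is proved in \cite{CXZ}.

\end{document}
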